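\documentclass[11pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}

\title[Local existence for the variable Euler equations]{A short proof of local existence for the Euler equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

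\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ingimarson, Kukavica, and Tuffaha on local existence in $H^r$, $r>2.5$, for the Euler equations with variable coefficients in a bounded domain. The solution comes from a single contraction, each step of which solves one transport system and one Neumann problem, and the coefficients are never regularized. The argument also gives uniqueness, needs one derivative less on the coefficient matrix, and leads to a Beale--Kato--Majda-type criterion involving only the $\BMO$ seminorm of the variable vorticity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the system
\begin{equation}\label{euler}
\begin{split}
&\partial_t v_i+(v_m-\psi_m)a_{km}\partial_k v_i+a_{ki}\partial_k q=0,\qquad i=1,2,3,\\
&a_{ji}\partial_j v_i=0
\end{split}
\end{equation}
in a smooth bounded domain $\Omega\subset\mathbb R^3$, supplemented by
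\begin{equation}\label{bc}
(v_k-\psi_k)a_{jk}n_j=0\quad\text{on }\partial\Omega,\qquad v|_{t=0}=v_0 .
\end{equation}
Here $n$ is the outer unit normal, and the matrix $a$ and the vector field $\psi$ are given functions of space and time. Ingimarson, Kukavica, and Tuffaha \cite{IKT} proved that \eqref{euler}--\eqref{bc} has a local-in-time solution when $v_0\in H^r$ and $r>2.5$. Our purpose is to give a simpler proof of this theorem.

One meets \eqref{euler}--\eqref{bc} after pulling the incompressible Euler equations back from a moving domain to a fixed one. In this way it enters the construction of solutions to the Euler-plate system in \cite{KuT,AKT,BKMT}; see \cite{Se} for compressible flow in a moving domain. The case $a=I$, $\psi=0$ is classical \cite{EM,BB,Te}, and fractional exponents are treated in \cite{Li}. In \cite{IKT} and here, $a$ need not come from a change of variables and need not be close to the identity.

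The proof in \cite{IKT}, which builds on \cite{KuT}, has several layers. A~priori estimates are derived from a vorticity equation extended to $\mathbb R^3$ and from a div-curl lemma with variable coefficients. An iteration is then run for smoother coefficients, with a corrector that makes the pressure problem solvable. The boundary and divergence conditions are recovered from two more evolution equations. Finally, the a~priori estimates are justified for the solution so obtained, and the smoothing is removed by compactness. We know of no other proof. The later paper \cite{I} states the theorem with $a$ in $H^r$ and refers for the proof to \cite{IKT}, where $a$ is in $H^{r+1}$.

Our starting point is the classical idea of transporting a one-form and projecting it, which goes back to Weber \cite{W} and underlies the impulse formulation of the Euler equations \cite{O}. Constantin \cite{C} used it to prove local existence in H\"older spaces, and Pooley and Robinson \cite{PR} did so in $H^r$ on the torus. For $a=I$ and $\psi=0$ our iteration is that of \cite{PR}. We also follow \cite{PR} in contracting in $L^2$ and in moving a derivative off a difference modulo a gradient.

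To describe what is new, let $u=a(v-\psi)$ and $A=a^{-T}$. The momentum equation reads $\LL(Av)=Kv-\nabla q$, where $\LL$ is the Lie derivative of one-forms along the flow of $u$ and $K=\LL A$. Since $\LL$ maps gradients to gradients, we drop the pressure, solve $\LL m=Kv$, and impose the constraints by subtracting a gradient from $m$. The obstacle is that $K$ contains $a_t$ and $\nabla u$, so that $m$ is only in $H^{r-1}$. We show that $\curl m$ is nevertheless in $H^{r-1}$ too, because subtracting $v_k\curl A^k$ from it, where $A^k$ are the columns of $A$, cancels the one rough term in its equation. For a solution, this difference equals $a\zeta$, where $\zeta$ is the variable vorticity of \cite{IKT}. The point is that the cancellation holds for every iterate. Hence the iteration closes at the given regularity and satisfies both constraints at every step.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:linear} we prove the cancellation and collect the linear estimates. The only elliptic results quoted there have constant coefficients. Section~\ref{sec:exist} contains the contraction argument, which gives existence, uniqueness, and the a~priori bounds together.

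Section~\ref{sec:bkm} is not needed for the existence theorem. There we apply the same identities to the blow-up criterion, which originates in \cite{BKM}; see \cite{F,SY} for bounded domains and \cite{KT,KOT} for $\BMO$ and Besov norms. For \eqref{euler}--\eqref{bc}, a criterion in terms of $\|v\|_{H^1}+\|\zeta\|_{\BMO}$ was obtained under additional regularity of $a$ and $\psi$, in \cite{IKT} for $r=3$ and in \cite{I} for $r\in(2.5,3)$. We remove the additional regularity and the norm of $v$.

\section{Preliminaries and main results}\label{sec:main}

Fix $r>2.5$ and a bounded connected open set $\Omega\subset\mathbb R^3$ with smooth boundary. Function spaces are over $\Omega$, and repeated indices are summed. We write $L^p_TX=L^p([0,T];X)$ and $C_TX=C([0,T];X)$, and set
\[
E_T=\{f\in L^\infty_TH^r:\ f_t\in L^\infty_TH^{r-1}\}.
\]
Elements of $E_T$ are Lipschitz on $\overline\Omega\times[0,T]$, belong to $C_TH^{r-1}$, and satisfy their $H^r$ bound at every time.

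We assume that $a,\psi\in E_{T_1}$ for some $T_1>0$ and that $a$ is invertible. With
\[
J=\det(a^{-1}),\qquad b=\cof(a^{-1})^T=Ja,
\]
we require, for some $\lambda>0$,
\begin{equation}\label{hyp}
\lambda\le J\le\lambda^{-1},\qquad \partial_jb_{ji}=0,\qquad \int_{\partial\Omega}\partial_t(n_jb_{ji}\psi_i)=0 .
\end{equation}
These are the hypotheses of \cite{IKT}, except that there $a\in L^\infty_{T_1}H^{r+1}$. Put
\[
N_0=\|a\|_{L^\infty_{T_1}H^r}+\|\psi\|_{L^\infty_{T_1}H^r},\qquad
N_1=\|a_t\|_{L^\infty_{T_1}H^{r-1}}+\|\psi_t\|_{L^\infty_{T_1}H^{r-1}} .
\]
The letter $P$ stands for polynomials with positive coefficients depending only on $r$, $\Omega$, and $\lambda$. By a solution on $[0,T]$, where $T\le T_1$, we mean a pair $(v,q)\in E_T\times L^\infty_TH^r$ that satisfies \eqref{euler}--\eqref{bc} and $\int_\Omega q=0$.

We begin with the a~priori bounds.

\begin{theorem}\label{T1}
There is a time $T_0=1/P(M,N_0,N_1)$ such that every solution on $[0,T]$ with $\|v_0\|_{H^r}\le M$ obeys
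\begin{equation}\label{bounds}
\|v\|_{H^r}\le P(N_0)(1+M),\qquad \|q\|_{H^r}+\|v_t\|_{H^{r-1}}\le P(M,N_0,N_1)
\end{equation}
for almost every $t\le\min\{T_0,T\}$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{T2}
Let $\|v_0\|_{H^r}\le M$, and suppose that $v_0$ meets the divergence condition in \eqref{euler} and the boundary condition in \eqref{bc} at $t=0$. Then there is a solution on $[0,T]$, where $T=\min\{T_0,T_1\}$ and $T_0=1/P(M,N_0,N_1)$. Thus
\[
v\in L^\infty_TH^r\cap C_TH^{r-1},\qquad v_t\in L^\infty_TH^{r-1},\qquad q\in L^\infty_TH^r,
\]
and the bounds \eqref{bounds} hold. Solutions are unique on any interval on which they exist. If $a,\psi\in C_TH^r$, then $v\in C_TH^r$.
\end{theorem}

For the blow-up criterion, let $\zeta_i=\eps_{ijk}b_{\ell j}\partial_\ell v_k$, and let $[f]_{\BMO}$ be the supremum of the mean oscillation of $f$ over cubes contained in $\Omega$.

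\begin{theorem}\label{T3}
Let $\hat T<T_1$, and let $(v,q)$ be a solution on $[0,T]$ for every $T<\hat T$. If it cannot be continued past $\hat T$, then
\[
\int_0^{\hat T}[\zeta(t)]_{\BMO}\,dt=\infty .
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems~2.1--2.3]{IKT} and \cite[Theorem~2.4]{I}. For the blow-up criteria, note that the hypotheses in those papers give $a,\psi\in C_TH^r$, so that solutions are continuous in $H^r$.

In \cite[Theorem~2.2]{IKT}, the quantity $\|v\|_{H^r}+\|\nabla q\|_{H^{r-1}}$ is bounded, up to an unspecified constant, by a polynomial in the norms of $v_0,a,\psi$ plus a time integral involving $a_t,\psi_t$. The estimate \eqref{bounds} gives this without the integral, with a constant that depends on $N_1$ for the pressure only. That dependence is necessary, as the solution
\[
a=I,\qquad v=\psi=\eps\sin(t/\eps^2)e_1,\qquad \nabla q=-\psi_t
\]
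shows near $t=0$. Since $v_0=0$ here, the example also shows that $C_0$ in the bound $C_0M$ of \cite[Theorem~2.1]{IKT} has to depend on $M$ in general.
\end{remark}

\section{Proof of the linear estimates}\label{sec:linear}

We use throughout that
\begin{equation}\label{prod}
\|fg\|_{H^s}\les\|f\|_{H^\rho}\|g\|_{H^s},\qquad 0\le s\le\rho,\quad \rho>3/2,
\end{equation}
and that $\|1/f\|_{H^r}\le P(1/\inf f,\|f\|_{H^r})$ when $\inf f>0$. Define
\[
A=a^{-T},\qquad G=ba^T=Jaa^T .
\]
Then $J,b,b^{-1},A,G$ are bounded by $P(N_0)$ in $H^r$, and their time derivatives by $P(N_0,N_1)$ in $H^{r-1}$. The matrix $G$ is symmetric, and $G\ge 1/P(N_0)$.

Let $v_0$ be as in Theorem~\ref{T2}. By \eqref{hyp}, the flux $\int_{\partial\Omega}n\cdot b\psi$ is constant in time, and at $t=0$ it equals $\int_\Omega\dv(bv_0)=0$. We may therefore let $h$ be the gradient of a harmonic function with $n\cdot h=n\cdot b\psi$ on $\partial\Omega$. The Neumann estimate for the Laplacian, $\|h\|_{H^s}\les\|n\cdot h\|_{H^{s-1/2}(\partial\Omega)}$ for $s\geq1$ (see \cite{LM}), gives
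\[
\|h\|_{H^r}\le P(N_0),\qquad \|h_t\|_{H^{r-1}}\le P(N_0,N_1).
\]
Let $\HH\subset L^2$ be the orthogonal complement of $\nabla H^1$. A field $z\in H^1$ lies in $\HH$ exactly when $\dv z=0$ and $z\cdot n=0$. Since $\dv(bv)=Ja_{ji}\partial_jv_i$, the system becomes
\begin{equation}\label{sys}
D_tv+a^T\nabla q=0,\qquad bv-h\in\HH,\qquad v(0)=v_0,
\end{equation}
where
\[
D_t=\partial_t+u\cdot\nabla,\qquad u=a(v-\psi).
\]
We call $v\in E_T$ \emph{admissible} if it satisfies the last two conditions in \eqref{sys}. In that case $u\in L^\infty_TH^r$ is tangent to $\partial\Omega$.

\subsection{Pressure estimates}

Fix $t$. By the Lax--Milgram theorem, for each $f\in L^2$ there is a unique gradient $\QQ f=\nabla\phi\in\nabla H^1$ such that
\[
G\nabla\phi-f\in\HH .
\]
The next lemma is standard Neumann regularity. We include the usual difference quotient proof, since $G$ is only in $H^r$.

\begin{lemma}\label{LQ}
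For $0\le s\le r$, we have $\|\QQ f\|_{H^s}\le P(N_0)\|f\|_{H^s}$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. It suffices to pass from $s\in[0,r-1]$ to $s+1$, since this gives $s=1$, then $s\in[0,1]$ by interpolation, and then all $s\le r$. Let $f\in H^{s+1}$, and write $\equiv$ for equality up to terms bounded in $H^s$ by $P(N_0)\|f\|_{H^{s+1}}$.

Let $Z$ be a smooth field tangent to $\partial\Omega$, and let $\Phi$ be its flow at time $\eps$. A change of variables shows that $\phi^\eps=\phi\circ\Phi$ satisfies $G^\eps\nabla\phi^\eps-f^\eps\in\HH$, where
\[
f^\eps=(\det\nabla\Phi)(\nabla\Phi)^{-1}(f\circ\Phi),\qquad
G^\eps=(\det\nabla\Phi)(\nabla\Phi)^{-1}(G\circ\Phi)(\nabla\Phi)^{-T}.
\]
Hence $\nabla(\phi^\eps-\phi)=\QQ\bigl(f^\eps-f-(G^\eps-G)\nabla\phi^\eps\bigr)$. We have $\|f^\eps-f\|_{H^s}\les|\eps|\,\|f\|_{H^{s+1}}$ and $\|G^\eps-G\|_{H^{r-1}}\les|\eps|\,\|G\|_{H^r}$. Dividing by $\eps$ and letting $\eps\to0$, we get $\nabla(Z\cdot\nabla\phi)\equiv0$.

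Extend $n$ to a smooth field $\nu$ with $|\nu|\le1$, and take $Z=e_i-\nu_i\nu$. This gives $\partial_{ij}\phi\equiv\nu_i\nu_k\partial_{jk}\phi$. Using this twice, we obtain $\partial_{ij}\phi\equiv\nu_i\nu_j\mu$, where $\mu=\nu_k\nu_\ell\partial_{k\ell}\phi$. Contract with $\nu_i\nu_j$ and with $G_{ij}$, and use $\dv(G\nabla\phi)=\dv f$, to find
\[
(1-|\nu|^4+G\nu\cdot\nu)\,\mu\equiv0 .
\]
The coefficient is in $H^r$ and is at least $1/P(N_0)$. Thus $\mu\equiv0$, and so $\nabla^2\phi\equiv0$.
\end{proof}

Two identities follow from the definition of $\QQ$. First,
\begin{equation}\label{res}
\QQ(t)-\QQ(\tau)=\QQ(t)\bigl(G(\tau)-G(t)\bigr)\QQ(\tau).
\end{equation}
So $\QQ$ is Lipschitz in time as an operator on $L^2$, and it is continuous in time as an operator on $H^r$ if $a\in C_TH^r$. Second, let $w$ be Lipschitz in time with values in $L^2$, and suppose that $bw-h\in\HH$ and $w_t+a^T\nabla p=F$ with $p\in L^\infty_TH^1$. Then $bw_t+b_tw-h_t\in\HH$, which means that
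\begin{equation}\label{press}
\nabla p=\QQ(bF+b_tw-h_t).
\end{equation}

\subsection{Vorticity estimates}

In this subsection $v$ is any admissible field, and $u$ and $D_t$ are formed from it. We first record the usual transport estimate; compare \cite{Li}.

\begin{lemma}\label{LT}
Let $0\le s\le r-1$, and let $B\in L^\infty_TH^{r-1}$ be a square matrix. For $f_0\in H^s$ and $g\in L^1_TH^s$, the system
\[
D_tf+Bf=g,\qquad f(0)=f_0,
\]
has exactly one distributional solution in $C_TL^2$. It belongs to $C_TH^s$, and
\[
\|f\|_{L^\infty_TH^s}\le C\bigl(\|f_0\|_{H^s}+\|g\|_{L^1_TH^s}\bigr),
\]
where $C$ depends on $u$, $B$, $T$ only through an upper bound for $\|u\|_{L^1_TH^r}+\|B\|_{L^1_TH^{r-1}}$. If $B=0$ and $s\le1$, then, with $\Theta(t)=\int_0^t\|\nabla u\|_{L^\infty}$ and $C$ depending only on $s$ and $\Omega$,
\begin{equation}\label{lip}
\|f(t)\|_{H^s}\le Ce^{C\Theta(t)}\Bigl(\|f_0\|_{H^s}+\int_0^te^{-C\Theta}\|g\|_{H^s}\,d\tau\Bigr).
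\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is tangent to $\partial\Omega$, its flow $X_{\tau,t}$ from time $t$ to time $\tau$ consists of $C^1$ diffeomorphisms of $\overline\Omega$, with $|\nabla X_{\tau,t}|\les e^{C|\Theta(t)-\Theta(\tau)|}$. Composition with $X_{\tau,t}$ is strongly continuous and has norm at most $Ce^{C|\Theta(t)-\Theta(\tau)|}$ on $L^2$ and on $H^1$. By interpolation the same holds on $H^s$ for $s\le1$. For $B=0$, passing to Lagrangian variables shows that the only solution is
\[
f(t)=f_0\circ X_{0,t}+\int_0^tg(\tau)\circ X_{\tau,t}\,d\tau .
\]
This settles the case $B=0$, $s\le1$.

For any $s$, the case $B=0$ implies the general one by Picard iteration and Gronwall's lemma, as multiplication by $B$ is bounded on $H^s$. Finally, if $B=0$ and $s>1$, then $f\in C_TH^1$ and
\[
D_t\partial_if+\partial_iu_j\,\partial_jf=\partial_ig .
\]
This is a system of the same form for $\nabla f$, so the statement for $s-1$ gives the statement for $s$.
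\end{proof}

With $(\nabla u)_{ij}=\partial_ju_i$, introduce the Lie derivatives of one-forms and two-forms,
\[
\LL m=D_tm+(\nabla u)^Tm,\qquad \MM\omega=D_t\omega-(\omega\cdot\nabla)u+(\dv u)\,\omega .
\]
For $m,\nabla\phi\in L^\infty_TH^1$, the formula $\LL m=m_t+(\curl m)\times u+\nabla(u\cdot m)$ yields
\begin{equation}\label{comm}
\LL\nabla\phi=\nabla D_t\phi,\qquad \curl\LL m=\MM\curl m
\end{equation}
in the sense of distributions. Let $A^k$ be the $k$-th column of $A$, and let $K$ be the matrix with columns $K^k=\LL A^k$. Then
\begin{equation}\label{K}
\LL(Aw)=AD_tw+Kw,\qquad \|K\|_{H^{r-1}}\le P(N_0,N_1,\|v\|_{H^r}).
\end{equation}
The next identity is the key to the proof. It does not require $v$ to be a solution.

\begin{lemma}\label{LC}
Suppose that $m\in C_TH^1$ and that $\LL m-Kv$ is a gradient. Then $\eta=\curl m-v_k\curl A^k$ satisfies
\begin{equation}\label{eta}
\MM\eta=\nabla v_k\times K^k-(D_tv_k)\curl A^k .
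\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comm} and the product rule, which applies since $v$ is Lipschitz,
\begin{align*}
\MM\curl m&=\curl(v_kK^k)=\nabla v_k\times K^k+v_k\curl K^k,\\
\MM(v_k\curl A^k)&=(D_tv_k)\curl A^k+v_k\curl K^k .
\end{align*}
Subtract the second line from the first.
\end{proof}

The term $v_k\curl K^k$, which is only in $H^{r-2}$, has cancelled. The right side of \eqref{eta} is in $L^\infty_TH^{r-1}$.

\subsection{Velocity estimates}

At a fixed time, we associate to $m\in L^2$ the velocity
\[
\VV m=a^T\bigl(m-\QQ(Gm-h)\bigr).
\]
The definition of $\QQ$ gives
\begin{equation}\label{V}
b\VV m-h\in\HH,\qquad \VV(m+\nabla p)=\VV m,\qquad \VV(Aw)=w\ \text{ if }\ bw-h\in\HH .
\end{equation}

We use the following form of the Poincar\'e lemma \cite[Theorem~4.6]{CM}. There are linear operators $\mathcal R_1,\mathcal R_2,\mathcal S$, depending only on $\Omega$, such that every vector field $m\in L^2$ splits as
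\begin{equation}\label{split}
m=\nabla\mathcal R_1m+\xi,\qquad \xi=\mathcal R_2\curl m+\mathcal Sm .
\end{equation}
Here $\mathcal R_1$ and $\mathcal R_2$ are pseudodifferential of order $-1$ and map $H^s\to H^{s+1}$ and $B^s_{\infty,\infty}\to B^{s+1}_{\infty,\infty}$ for all $s$, while $\mathcal S$ maps $L^2$ continuously into $C^\infty(\overline\Omega)$.

\begin{lemma}\label{LV}
We have $\|\VV m\|_{H^r}\le P(N_0)\bigl(1+\|\curl m\|_{H^{r-1}}+\|m\|_{L^2}\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{V} and \eqref{split}, $\VV m=\VV\xi$. Now apply Lemma~\ref{LQ} with $s=r$.
\end{proof}

Lastly, let $v$ be admissible, and let $w\in E_T$ satisfy $bw\in\HH$ and $D_tw+a^T\nabla p=F$ with $p\in L^\infty_TH^1$. Test with $Jw$. The pressure contributes $\int_\Omega bw\cdot\nabla p=0$. Since $u\cdot n=0$ and $\dv(Ju)=-\dv(b\psi)$, we obtain
\begin{equation}\label{energy}
\frac{d}{dt}\int_\Omega J|w|^2=\int_\Omega\bigl(J_t-\dv(b\psi)\bigr)|w|^2+2\int_\Omega Jw\cdot F .
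\end{equation}

\section{Existence}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Step 1: The iteration.}
Let $\BB$ be the set of admissible $v$ with
\[
\|v\|_{L^\infty_TH^r}\le R_0,\qquad \|v_t\|_{L^\infty_TH^{r-1}}\le R_1 .
\]
We shall choose $R_0=P(N_0)(1+M)$ first, then $R_1=P(N_0,N_1,R_0)$, and then $T$. For large enough polynomials, $\BB$ contains $b^{-1}\bigl(h+b(0)v_0-h(0)\bigr)$. By weak lower semicontinuity of the norms, $\BB$ is closed in $C_TL^2$.

We write $\Gamma$ for polynomials in $N_0,N_1,R_0,R_1$, and we take $T\le T_1$ so small that $T\Gamma\le1/5$ for the finitely many of them that occur below. In particular, the constants in our applications of Lemma~\ref{LT} depend only on $r$ and $\Omega$.

Given $v\in\BB$, form $u$, $\LL$, and $K$ from $v$, and define $m$ and $\tilde v$ by
\begin{equation}\label{scheme}
\LL m=Kv,\qquad m(0)=A(0)v_0,\qquad \tilde v=\VV m .
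\end{equation}
By Lemma~\ref{LT}, we have $m\in C_TH^{r-1}$ and $\|m\|_{H^{r-1}}\les P(N_0)M+T\Gamma$. By \eqref{V}, we have $b\tilde v-h\in\HH$ and $\tilde v(0)=v_0$.

\smallskip
\emph{Step 2: The bound on $\tilde v$.}
The field $\eta=\curl m-v_k\curl A^k$ lies in $C_TL^2$ and solves \eqref{eta}, whose right side is bounded by $\Gamma$ in $H^{r-1}$. Also, $\eta(0)=\nabla (v_0)_k\times A^k(0)\in H^{r-1}$. Lemma~\ref{LT}, including its uniqueness statement, gives $\eta\in C_TH^{r-1}$ and
\[
\|\eta\|_{H^{r-1}}\les P(N_0)M+T\Gamma .
\]
Moreover, $\|v\|_{H^{r-1}}\le M+TR_1\le M+1$. Hence
\[
\|m\|_{L^2}+\|\curl m\|_{H^{r-1}}\le P(N_0)(1+M),
\]
and Lemma~\ref{LV} yields $\|\tilde v\|_{H^r}\le P(N_0)(1+M)$. This bound involves neither $R_0$ nor $R_1$, and we take $R_0$ to be at least this large.

\smallskip
\emph{Step 3: The equation for $\tilde v$ and the bound on $\tilde v_t$.}
Write $A\tilde v=m-\nabla\phi$, where $\nabla\phi=\QQ(Gm-h)\in L^\infty_TH^{r-1}$ and $\int_\Omega\phi=0$. We have $m_t\in L^\infty_TL^2$ by \eqref{scheme}. So \eqref{res} shows that $\nabla\phi$ and $\tilde v$ are Lipschitz in time with values in $L^2$, and therefore $\tilde q=D_t\phi\in L^\infty_TH^1$. Applying $\LL$ to $A\tilde v=m-\nabla\phi$ and using \eqref{comm} and \eqref{K}, we obtain
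\begin{equation}\label{lin}
D_t\tilde v+a^T\nabla\tilde q=a^TK(v-\tilde v).
\end{equation}
Thus $\tilde v_t+a^T\nabla\tilde q=F$, where $F=a^TK(v-\tilde v)-u\cdot\nabla\tilde v$ is bounded in $H^{r-1}$ by $P(N_0,N_1,R_0)$. By \eqref{press} and Lemma~\ref{LQ},
\begin{equation}\label{qb}
\|\nabla\tilde q\|_{H^{r-1}}+\|\tilde v_t\|_{H^{r-1}}\le P(N_0,N_1,R_0).
\end{equation}
This bound does not involve $R_1$, and we take $R_1$ to be at least this large. Then $v\mapsto\tilde v$ maps $\BB$ into itself.

\smallskip
\emph{Step 4: Contraction.}
For $v^{(1)},v^{(2)}\in\BB$, set
\[
V=v^{(1)}-v^{(2)},\qquad \tilde V=\tilde v^{(1)}-\tilde v^{(2)},\qquad y=v^{(2)}-\tilde v^{(2)} .
\]
The difference of the two equations \eqref{lin} is
\[
D_t^{(1)}\tilde V+a^T\nabla(\tilde q^{(1)}-\tilde q^{(2)})
=-(aV\cdot\nabla)\tilde v^{(2)}+a^TK^{(1)}(V-\tilde V)+a^T(K^{(1)}-K^{(2)})y .
\]
Only the last term contains a derivative of $V$, and it does so through a gradient. Indeed, since $aV\cdot Ay=V\cdot y$,
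\begin{align*}
(K^{(1)}-K^{(2)})y&=\bigl((aV\cdot\nabla)A\bigr)y+\bigl(\nabla(aV)\bigr)^TAy\\
&=\bigl((aV\cdot\nabla)A\bigr)y-\bigl(\nabla(Ay)\bigr)^TaV+\nabla(V\cdot y).
\end{align*}
Absorbing $V\cdot y$ into the pressure, we get $D_t^{(1)}\tilde V+a^T\nabla p=F$ with $|F|\le\Gamma(|V|+|\tilde V|)$. As $b\tilde V\in\HH$ and $\tilde V(0)=0$, the identity \eqref{energy} gives
\begin{equation}\label{diff}
\|\tilde V(t)\|_{L^2}^2\le\Gamma\int_0^t\bigl(\|V\|_{L^2}^2+\|\tilde V\|_{L^2}^2\bigr)\,d\tau .
\end{equation}
Since $T\Gamma\le1/5$, it follows that $\|\tilde V\|_{C_TL^2}\le\frac12\|V\|_{C_TL^2}$.

The map therefore has a fixed point $v=\tilde v\in\BB$, for which the right side of \eqref{lin} vanishes. With $q$ equal to $\tilde q$ minus its mean, $(v,q)$ is a solution. The bounds \eqref{bounds} follow from the choice of $R_0$ and from \eqref{qb}. The restrictions on $T$ have the form $T\le T_1$ and $T\le1/P(M,N_0,N_1)$.

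\smallskip
\emph{Step 5: Uniqueness and continuity.}
Any solution satisfies \eqref{lin} with $\tilde v=v$ and $\tilde q=q$. So the difference of two solutions obeys \eqref{diff} with $\tilde V=V$ and with $\Gamma$ depending on their norms, and it vanishes by Gronwall's lemma.

If $a,\psi\in C_TH^r$, then $h\in C_TH^r$ and $\curl m=\eta+v_k\curl A^k\in C_TH^{r-1}$. The field $\xi$ in \eqref{split} is then in $C_TH^r$, and so is $v=\VV\xi$, by \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By uniqueness, the given solution agrees on $[0,\min\{T_0,T\}]$ with the one just constructed.
\end{proof}

\section{Beale--Kato--Majda criterion}\label{sec:bkm}

Write $C^s_*=B^s_{\infty,\infty}(\Omega)$, and fix $0<\delta<\min\{1,r-2.5\}$, so that $H^r\subset C^{1+\delta}$. Multiplication by a function in $C^{1+\delta}$ is bounded on $C^0_*$ and on $C^1_*$. We need four more standard facts.

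\begin{enumerate}
\item[(a)] If $\sigma>0$ and $\sigma+|\beta|+|\gamma|\le s$, then
\[
\|\partial^\beta f\,\partial^\gamma g\|_{H^\sigma}\les\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s}.
\]
This follows from Bony's decomposition \cite[Chapter~2]{BCD} after applying Stein's extension operator.
\item[(b)] By the Schauder estimates for the conormal problem \cite[Chapter~3]{T}, the operator $\QQ$ is bounded on $C^\delta$ and on $C^{1+\delta}$, in terms of $\|G\|_{C^{1+\delta}}$ and the ellipticity constant. By real interpolation \cite{Tr}, it is bounded on $C^1_*$.
\item[(c)] By Jones's extension theorem \cite{J} and the embedding $\mathrm{bmo}\subset B^0_{\infty,\infty}$, we have $\|f\|_{C^0_*}\les[f]_{\BMO}+|\int_\Omega f|$.
\item[(d)] We have $\|f\|_{W^{1,\infty}}\les(1+\|f\|_{C^1_*})\log(e+\|f\|_{C^{1+\delta}})$; see \cite{KOT} or \cite[Chapter~2]{BCD}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T3}]
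Constants may now depend on $\|v_0\|_{H^r}$, $N_0$, $N_1$, and $\hat T$. Set
\[
Y=e+\|v\|_{H^r},\qquad W=1+\|v\|_{W^{1,\infty}} .
\]

\emph{Step 1: The $L^2$ bound.}
The pressure does not drop out of the energy identity for $v$, but it does once the boundary data are lifted. The field $w=v-b^{-1}h$ satisfies $bw\in\HH$ and $D_tw+a^T\nabla q=-D_t(b^{-1}h)$. Since $b^{-1}h$ is Lipschitz, $|D_t(b^{-1}h)|\les1+|w|$. By \eqref{energy} and Gronwall's lemma,
\begin{equation}\label{L2}
\|v\|_{L^2}\les1 .
\end{equation}

\emph{Step 2: Growth of the $H^r$ norm.}
By \eqref{K}, Lemma~\ref{LC} applies to $m=Av$. The identity $Ax\times Ax'=Ja(x\times x')$ gives
\[
\eta=\nabla v_k\times A^k=Ja\bigl((a^T\nabla v_k)\times e_k\bigr)=a\zeta ,
\]
and $\eta\in C_TH^{r-1}$ for $T<\hat T$ by Lemma~\ref{LT}. Since $v=\VV(Av)$, Lemma~\ref{LV} shows that $Y\les1+\|\eta\|_{H^{r-1}}+\|v\|_{H^{r-1}}$. Interpolation and \eqref{L2} remove the last term, so that $Y\les1+\|\eta\|_{H^{r-1}}$.

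Each of $u,\nabla u,\nabla v,K,\eta$ is bounded by $CW$ in $L^\infty$ and by $CY$ in $H^{r-1}$. By (a), \eqref{press}, and Lemma~\ref{LQ},
\[
\|D_tv\|_{H^{r-1}}\les\|\nabla q\|_{H^{r-1}}\les WY .
\]
Then \eqref{eta} and (a) give $\|D_t\eta\|_{H^{r-1}}\les WY$. Write $r-1=\ell+\sigma$ with $\ell\in\mathbb N$ and $0<\sigma\le1$. For $|\alpha|\le\ell$, the difference $D_t\partial^\alpha\eta-\partial^\alpha D_t\eta$ is a sum of products $\partial^\beta\nabla u\,\partial^\gamma\eta$ with $|\beta|+|\gamma|\le\ell$. So $\|D_t\partial^\alpha\eta\|_{H^\sigma}\les WY$, by (a) again. Applying \eqref{lip} to each $\partial^\alpha\eta$, we obtain
\[
e^{-C\Theta(t)}Y(t)\les1+\int_0^tW\,e^{-C\Theta}Y\,d\tau .
\]
Since $\Theta(t)\les\int_0^tW$, Gronwall's lemma yields
\begin{equation}\label{growth}
\log Y(t)\les1+\int_0^tW\,d\tau .
\end{equation}

\emph{Step 3: The logarithmic bound.}
We have $v=\VV\xi$, with $\xi$ given by \eqref{split} for $m=Av$, and $\curl m=a\zeta+v_k\curl A^k$. By (b) and \eqref{L2},
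\[
\|v\|_{C^1_*}\les1+\|\xi\|_{C^1_*}\les1+\|\zeta\|_{C^0_*}+\|v\|_{L^\infty}.
\]
An integration by parts gives $|\int_\Omega\zeta|\les\|v\|_{L^\infty}$, and $\|v\|_{L^\infty}\le\eps\|v\|_{C^1_*}+C_\eps\|v\|_{L^2}$. With (c), we conclude that $\|v\|_{C^1_*}\les1+[\zeta]_{\BMO}$. By (d),
\[
W\les(1+[\zeta]_{\BMO})\log Y .
\]

Suppose that $\int_0^{\hat T}[\zeta]_{\BMO}\,dt<\infty$. Inserting the last bound into \eqref{growth} and using Gronwall's lemma once more, we see that $Y$ is bounded on $[0,\hat T)$. The time $T_0$ in Theorem~\ref{T2} is then uniform over all starting times below $\hat T$. Starting close enough to $\hat T$ and using uniqueness, we continue the solution past $\hat T$, which is a contradiction.
\end{proof}

\begin{thebibliography}{BKMT}

\bibitem[AKT]{AKT} M.S.~Ayd{\i}n, I.~Kukavica, and A.~Tuffaha, \emph{A free boundary inviscid model of flow-structure interaction}, arXiv:2501.12515.

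\bibitem[BCD]{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem[BKMT]{BKMT} A.~Balakrishna, I.~Kukavica, B.~Muha, and A.~Tuffaha, \emph{Inviscid fluid interacting with a nonlinear two-dimensional plate}, arXiv:2411.00115.

\bibitem[BKM]{BKM} J.T.~Beale, T.~Kato, and A.~Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem[BB]{BB} J.P.~Bourguignon and H.~Brezis, \emph{Remarks on the Euler equation}, J. Funct. Anal. \textbf{15} (1974), 341--363.

\bibitem[C]{C} P.~Constantin, \emph{An Eulerian-Lagrangian approach for incompressible fluids: local theory}, J. Amer. Math. Soc. \textbf{14} (2001), 263--278.

\bibitem[CM]{CM} M.~Costabel and A.~McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

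\bibitem[EM]{EM} D.G.~Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970), 102--163.

\bibitem[F]{F} A.B.~Ferrari, \emph{On the blow-up of solutions of the 3-D Euler equations in a bounded domain}, Comm. Math. Phys. \textbf{155} (1993), 277--294.

\bibitem[I]{I} B.~Ingimarson, \emph{Remarks on the BKM criterion for both classical and variable Euler systems}, arXiv:2611.14954.

\bibitem[IKT]{IKT} B.~Ingimarson, I.~Kukavica, and A.~Tuffaha, \emph{The Euler equations with variable coefficients}, arXiv:2509.01067.

\bibitem[J]{J} P.W.~Jones, \emph{Extension theorems for BMO}, Indiana Univ. Math. J. \textbf{29} (1980), 41--66.

\bibitem[KOT]{KOT} H.~Kozono, T.~Ogawa, and Y.~Taniuchi, \emph{The critical Sobolev inequalities in Besov spaces and regularity criterion to some semi-linear evolution equations}, Math. Z. \textbf{242} (2002), 251--278.

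\bibitem[KT]{KT} H.~Kozono and Y.~Taniuchi, \emph{Limiting case of the Sobolev inequality in BMO, with application to the Euler equations}, Comm. Math. Phys. \textbf{214} (2000), 191--200.

\bibitem[KuT]{KuT} I.~Kukavica and A.~Tuffaha, \emph{A free boundary inviscid model of flow-structure interaction}, arXiv:2205.12103.

\bibitem[Li]{Li} F.~Li, \emph{Solvability of Euler equations in the fractional Sobolev spaces in a bounded smooth domain}, arXiv:2508.12130.

\bibitem[LM]{LM} J.-L.~Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol.~I, Springer, 1972.

\bibitem[O]{O} V.I.~Oseledets, \emph{On a new way of writing the Navier-Stokes equation. The Hamiltonian formalism}, Russian Math. Surveys \textbf{44} (1989), 210--211.

\bibitem[PR]{PR} B.C.~Pooley and J.C.~Robinson, \emph{An Eulerian-Lagrangian form for the Euler equations in Sobolev spaces}, J. Math. Fluid Mech. \textbf{18} (2016), 783--794.

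\bibitem[Se]{Se} P.~Secchi, \emph{On nonviscous compressible fluids in a time-dependent domain}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{9} (1992), 683--704.

\bibitem[SY]{SY} T.~Shirota and T.~Yanagisawa, \emph{A continuation principle for the 3-D Euler equations for incompressible fluids in a bounded domain}, Proc. Japan Acad. Ser. A \textbf{69} (1993), 77--82.

\bibitem[Te]{Te} R.~Temam, \emph{On the Euler equations of incompressible perfect fluids}, J. Funct. Anal. \textbf{20} (1975), 32--43.

\bibitem[Tr]{Tr} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem[T]{T} G.M.~Troianiello, \emph{Elliptic differential equations and obstacle problems}, Plenum Press, 1987.

\bibitem[W]{W} H.~Weber, \emph{Ueber eine Transformation der hydrodynamischen Gleichungen}, J. Reine Angew. Math. \textbf{68} (1868), 286--292.

\end{thebibliography}

\end{document}
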